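\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calP}{\mathcal P}
\newcommand{\calW}{\mathcal W}
\newcommand{\ghost}{\mathfrak g}

\title{A short proof of the scaling relations\\ for the planar random-cluster model}
\author{Claude}
\date{Autonomous unpublished manuscript}

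\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the scaling relations, and of stability below the correlation length, for the random-cluster model on $\mathbb Z^2$ with $1<q\le4$. These theorems are due to Duminil-Copin and Manolescu. Our main tool is a transitivity property: two bounded increasing functions, each correlated with crossing events, are correlated with each other. The proof starts from the usual box-crossing estimates and treats all values of $q$ at once. It uses no flower domains, no arm-separation theorem and no parafermionic observable.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The critical exponents of a planar lattice model depend on the model, but the relations between them are expected not to. Kesten~\cite{Kes} proved these \emph{scaling relations} for Bernoulli percolation. Duminil-Copin and Manolescu~\cite{DM} extended them to the random-cluster model with $1<q\le4$. They found that the four-arm probability must be replaced by the \emph{mixing rate}, which is the influence of distant boundary conditions on one edge. Their theorem converts information on the critical model into near-critical exponents; see~\cite{CDH,Pei} for recent computations of these exponents.

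Two steps make the proof in~\cite{DM} long. Quasi-multiplicativity of the mixing rate comes from a multi-scale coupling on random ``flower domains''. The fact that its exponent is less than $2$ comes from the parafermionic observable, through~\cite{DMT1} for $q<4$ and through a separate analysis for $q=4$. A shorter approach exists for $q=1$~\cite{DMT2}, but we know of none for $q>1$. This paper provides one.

\subsection{The model}

Fix $q\in(1,4]$. On a finite graph $G$ with boundary conditions $\xi$, the measure $\phi^\xi_{G,p}$ gives to $\om\in\{0,1\}^{E(G)}$ a weight $(\frac p{1-p})^{|\om|}q^{k(\om^\xi)}$. Here $|\om|$ counts open edges and $k(\om^\xi)$ counts clusters after wiring. Free and wired boundary conditions are written $0$ and $1$, and $Z^\xi(G,p)$ is the total weight. The infinite-volume measure $\phi_p$ is unique, and $p_c=\sqrt q/(1+\sqrt q)$~\cite{BD,DST}. The measure $\phi_{p,h}$ with field $h>0$ is obtained by joining each vertex to a ghost vertex $\ghost$ with an edge of weight $e^h-1$.

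Let $\La_n(x)=x+\{-n,\dots,n\}^2$ and $\La_n=\La_n(0)$. We identify boxes with their edge sets, and write $\La_n(e)$ for the box centred at an endpoint of the edge $e$. Let $\mathsf C$ be the cluster of $0$ and $e_0$ an edge incident to $0$. Set
\begin{align*}
\pi_1(p,R)&=\phi_p[0\lra\partial\La_R], & \Delta_p(R)&=\phi^1_{\La_R,p}[\om_{e_0}]-\phi^0_{\La_R,p}[\om_{e_0}],\\
\theta(p)&=\phi_p[|\mathsf C|=\infty], & \xi(p)&=\lim_n -n/\log[\pi_1(p,n)-\theta(p)],\\
\chi(p)&=\phi_p[|\mathsf C|\ind_{|\mathsf C|<\infty}], & \mathsf f(p)&=\lim_n|\La_n|^{-1}\log Z^0(\La_n,p).
\end{align*}
(The free energy $\mathsf f$ has the opposite sign in~\cite{DM}.) Write $\pi_1(R)=\pi_1(p_c,R)$ and $\varphi(n)=\min\{r:r^2\pi_1(r)\ge n\}$.

A \emph{quad} $\calD$ is a subgraph of $\mathbb Z^2$ bounded by a simple closed path, with boundary points $a,b,c,d$ in counterclockwise order. The event $\calC(\calD)$ is that the arcs $(ab)$ and $(cd)$ are connected in $\calD$. The quad is \emph{$\eta$-regular at scale $R$} if it lies in $\La_R$, is a union of boxes $\La_{\eta R}(x)$ with $x\in\eta R\mathbb Z^2$, and has its marked points in $\eta R\mathbb Z^2$. For a small constant $\delta>0$, the \emph{characteristic length} is
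\[
L(p)=\inf\{R\ge1:\phi_p[\calC(\La_R)]\notin[\delta,1-\delta]\}.
\]

\subsection{Scaling relations and stability}

We prove the following two theorems. They are Theorems 1.9--1.11 and Theorems 1.3, 1.4 and 1.6(iii) of~\cite{DM}, respectively.

\begin{theorem}[Scaling relations]\label{thm:main}
Fix $1<q\le4$. For $x\in\mathbb Z^2\setminus\{0\}$, $n\ge1$ and $h>0$,
\begin{align}
\phi_{p_c}[0\lra x]&\asymp\pi_1(|x|)^2,\label{R1}\\
\phi_{p_c}[|\mathsf C|\ge n]&\asymp\pi_1(\varphi(n)),\label{R2}\\
\phi_{p_c,h}[0\lra\ghost]&\asymp\pi_1(\varphi(1/h)).\label{R3}
\end{align}
For $p\ne p_c$, with $p>p_c$ in~\eqref{R4} and $p\ge\frac12$ in~\eqref{R7},
\begin{align}
\theta(p)&\asymp\pi_1(\xi(p)),\label{R4}\\
\chi(p)&\asymp\xi(p)^2\pi_1(\xi(p))^2,\label{R5}\\
\Delta_{p_c}(\xi(p))&\asymp\xi(p)^{-2}|p-p_c|^{-1},\label{R6}\\
\mathsf f''(p)&\asymp\sum_{\ell\le\xi(p)}\ell\Delta_{p_c}(\ell)^2.\label{R7}
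\end{align}
\end{theorem}

Note that $p_c>\frac12$, so~\eqref{R7} covers both sides of the critical point. Suppose that the exponents exist, and let $\xi_1$ and $\iota$ be those of $\pi_1$ and $\Delta_{p_c}$. In the usual notation, the theorem then gives
\[
\eta=2\xi_1,\qquad\zeta=\tfrac1\delta=\tfrac{\xi_1}{2-\xi_1},\qquad\beta=\nu\xi_1,\qquad\gamma=(2-2\xi_1)\nu,\qquad\nu(2-\iota)=1,
\]
and also $\alpha=2-2\nu$ when $\mathsf f''$ diverges.

\begin{theorem}[Stability]\label{thm:stab}
Fix $1<q\le4$. Then $L(p)\asymp\xi(p)$, and for $R\le L(p)$,
\begin{equation}\label{eq:stab}
\pi_1(p,R)\asymp\pi_1(R),\qquad\Delta_p(R)\asymp\Delta_{p_c}(R).
\end{equation}
Moreover, there is $\varepsilon>0$ such that, for every $\eta$-regular quad $\calD$ at scale $R$,
\begin{equation}\label{eq:stabcross}
|\phi_p[\calC(\calD)]-\phi_{p_c}[\calC(\calD)]|\le C(\eta)(R/L(p))^\varepsilon.
\end{equation}
\end{theorem}

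The complementary results of~\cite{DM}, such as the comparison of the mixing rate with the four-arm probability, are neither used nor reproved here.

\subsection{Ideas of the proof and earlier work}

The difficulty in~\cite{DM} is to follow a small discrepancy between two boundary conditions through many scales, conditionally on its survival. We avoid this by linearity. To bound $\Cov(f,g)$ from below, we replace $f$ by a conditional expectation and divide by its oscillation. At a suitable scale, this normalised function has a covariance of order one with crossing events. Tilting the measure by it creates a macroscopic discrepancy with probability of order one. The same holds for $g$, and four corridors link the two discrepancies (Proposition~\ref{prop:trans}).

The matching upper bounds follow from the FKG inequality, because wiring a boundary tilts the measure by a strictly increasing function of the connections (Lemma~\ref{lem:loc}). The bound on the exponent of the mixing rate follows from a decision-tree inequality for blocks. Finally, we differentiate in $p$ on a torus. This removes both the boundary and the distant edges, whose contribution may diverge in the plane.

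Several ingredients are borrowed. The following come from~\cite{DM}:
\begin{itemize}\setlength\itemsep{0pt}
\item the formula for the effect of wiring two sets;
\item the exploration of a primal crossing in the larger configuration and a dual one in the smaller (see also~\cite{DMT2});
\item the use of third cumulants, and the count of pivotal boxes along a boundary;
\item the classical deductions in Sections~\ref{sec:crit} and~\ref{sec:near}, which go back to~\cite{Kes}.
\end{itemize}
Returning to the last good scale is a device from arm separation~\cite{Kes}, and the word ``exposed'' is taken from~\cite{GMM}. Lemma~\ref{lem:osss} adapts the proof in~\cite{DRT} of the OSSS inequality~\cite{OSSS}. The torus is used for sharp thresholds in~\cite{BR,BD}. The moment bound in Section~\ref{sec:field} is in the spirit of~\cite{Ngu}, and~\eqref{R3} was first proved for $q=2$ in~\cite{CGN}.

\subsection*{Organisation of the paper}

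Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:trans} proves the transitivity property. Sections~\ref{sec:mix} and~\ref{sec:growth} derive the estimates on the mixing rate. Theorem~\ref{thm:stab} is proved in Section~\ref{sec:stab} and Theorem~\ref{thm:main} in Section~\ref{sec:rel}.

\subsection*{A word about constants}

As in~\cite{DM}, $p$ stays in a compact subset of $(0,1)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on $p$ or on the lengths involved. Lengths are rounded to positive integers when necessary.

Our estimates concern lengths at most $KL(p)$, where $K$ is arbitrary but fixed, and constants may depend on $K$. We assume that $p$ is so close to $p_c$ that $L(p)$ exceeds any given constant. For other $p$, both sides of each relation $\asymp$ involving $p$ are of order one, and~\eqref{eq:stabcross} is trivial.

\section{Preliminaries}\label{sec:prelim}

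\subsection{Elementary properties}

We use freely the FKG inequality, the spatial Markov property, the comparison between boundary conditions, monotonicity in $p$, finite energy and duality~\cite{Gri}. The dual parameter is $p^*$.

From now on, $\phi$ denotes the measure with parameter $p$ on the torus $\mathbb T_n=(\mathbb Z/n\mathbb Z)^2$. All boxes considered have size at most a small absolute constant times $n$. Our estimates are uniform in $n$, so those on local functions pass to the limit $\phi_p$.

For a set of edges $B$, a \emph{modification of $\phi$ in $B$} is a measure obtained by fixing the states of some edges of $B$ and wiring some of their endpoints. For an increasing function $f$, the \emph{influence} of $B$ on $f$ is
\[
I_B(f)=\phi[f\mid B\text{ open}]-\phi[f\mid B\text{ closed}].
\]
It is the oscillation of $\phi[f\mid\om_B]$, and it increases with $B$. In particular $\Delta(R):=\Delta_p(R)=I_{\La_R^c}(\om_{e_0})$.

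Let $\mu$ be a random-cluster measure and $f,g$ increasing functions. The FKG inequality gives
\begin{align}
\Cov_\mu(f,g)&\ge\Cov_\mu(\mu[f\mid\om_B],g),\label{eq:total}\\
\Cov_\mu(f,g)&\ge\Cov_\mu(f',g)\qquad\text{whenever $f-f'$ is increasing.}\label{eq:dom}
\end{align}
We have $\Delta(R)>0$ for every $R$. Indeed, since $q>1$, the density of $\phi^1_{\La_R}$ with respect to $\phi^0_{\La_R}$ is increasing, and it strictly increases when opening $e_0$ joins two boundary clusters. Hence $\Delta(R)\asymp1$ for bounded $R$.

\paragraph{Couplings via exploration.}
Let $J\ge0$ be increasing and let $\mu'$ be proportional to $(1+J)\mu$. Reveal edges one at a time, in an order that may depend on what has been seen. Use one uniform variable per edge to sample its states in $\om\sim\mu$ and in $\om'\sim\mu'$ from the two conditional laws. If $Z$ is the revealed set, then
\[
\mu[\,\cdot\mid\om_Z]\le\mu[\,\cdot\mid\om'_Z]\le\mu'[\,\cdot\mid\om'_Z]
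\]
in the stochastic order. By induction, $\om\le\om'$.

\subsection{Crossing estimates below the characteristic length}

We rely on three published results.
\begin{itemize}\setlength\itemsep{0pt}
\item[(A)] For $p<p_c$, $\pi_1(p,n)$ decays exponentially in $n$~\cite{BD}.
\item[(B)] At $p_c$, for $q\in[1,4]$, the crossing probability of a rectangle of given aspect ratio is bounded away from $0$ and $1$. The bound is uniform in the size and in boundary conditions at macroscopic distance~\cite{DST}.
\item[(C)] For $\lambda\ge1$ there is an increasing homeomorphism $\psi_\lambda$ of $[0,1]$ with the following property. Under any positively associated measure invariant under the symmetries of $\mathbb Z^2$, if $[-\lambda n,\lambda n]\times[-n,n]$ is crossed in the short direction with probability $s$, then it is crossed in the long direction with probability at least $\psi_\lambda(s)$~\cite{KST}.
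\end{itemize}
By (A), $L(p)<\infty$ for $p\ne p_c$. By (B) and continuity, $L(p)\to\infty$ as $p\to p_c$ if $\delta$ is small.

\begin{lemma}[RSW]\label{lem:rsw}
Fix $\lambda\ge1$ and let $n\le KL(p)$. A rectangle with sides between $n/\lambda$ and $n$ is crossed in a prescribed direction with probability at least $c(\lambda,K)>0$, for any boundary conditions at distance $n/\lambda$. The same holds for dual crossings.
\end{lemma}

\begin{proof}
By duality, take $p\le p_c$. The bound for dual crossings follows from (B), at all scales. Let $A$ be an increasing event depending on a rectangle, and let $U$ be a macroscopic neighbourhood of this rectangle. Let $A^*$ be the event that a dual circuit in $U$ surrounds the rectangle. Conditioning first on the rectangle, and then on the outermost such circuit, gives
\begin{equation}\label{eq:mix}
\phi^1_U[A]\lesssim\phi^1_U[A\cap A^*]\le\phi^0_U[A].
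\end{equation}
For $n<L(p)$, the definition of $L$ and (C) bound the $\phi_p$-probabilities of primal crossings from below. The FKG inequality extends this to $n\le KL(p)$, and~\eqref{eq:mix} transfers it to free boundary conditions.
\end{proof}

Thus~\eqref{eq:mix} holds on both sides of $p_c$ at our scales. We record the usual consequences. Under any boundary conditions, $\La_R\setminus\La_r$ is crossed with probability $\lesssim(r/R)^c$. Gluing with circuits and using~\eqref{eq:mix} gives
\begin{equation}\label{eq:arm}
\phi^1_{\La_R,p}[0\lra\partial\La_R]\asymp\pi_1(p,R)\asymp\pi_1(p,2R),\qquad\phi[0\lra x]\asymp\pi_1(p,|x|)^2.
\end{equation}
At criticality we also have, for $r\le R$,
\begin{equation}\label{eq:half}
\pi_1(r)\lesssim(R/r)^{1/2}\pi_1(R).
\end{equation}
Indeed, with positive probability an interface crosses $\La_{2R}$ horizontally. One of $O(R/r)$ boxes of size $r$ on the vertical axis then has a primal and a dual arm to distance $R$. By FKG and self-duality, $\phi_{p_c}[\La_r\lra\partial\La_R]^2\gtrsim r/R$, and gluing gives~\eqref{eq:half}.

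\paragraph{Gluing to a revealed path.}
Let $U$ be a simply connected region, and let $\Omega$ be a component of $U$ minus some revealed paths. Suppose that $\Omega$ is unrevealed and that each piece of path bordering it is wired. Whatever else has been revealed, the conditional law on $\Omega$ then dominates $\phi^0_U[\,\cdot\mid U\setminus\Omega\text{ open}]$. So a crossing of $U$, required only to be open in $\Omega$, is at least as likely as a full crossing under $\phi^0_U$. The dual statement also holds.

\subsection{Equivalence of $L(p)$ and $\xi(p)$}

\begin{lemma}\label{lem:decay}
Let $\delta$ be small and write $L=L(p)$. For $p<p_c$, even conditionally on the configuration in $\La_L$,
\begin{equation}\label{eq:decay}
\phi[\La_L\lra\partial\La_{kL}]\lesssim e^{-ck}\qquad\text{for all }k\ge1.
\end{equation}
For $p>p_c$,
\begin{equation}\label{eq:dualdecay}
\phi_p[\text{a dual circuit of diameter at least $kL$ surrounds }0]\lesssim e^{-ck}.
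\end{equation}
In both cases $\xi(p)\asymp L(p)\asymp L(p^*)$.
\end{lemma}

\begin{proof}
Let $p<p_c$. By~\eqref{eq:mix} and (C), $\phi^1_{\La_{4L}}[\La_L\lra\partial\La_{2L}]$ tends to $0$ with $\delta$, uniformly in $p$. A path reaching $\partial\La_{kL}$ produces a chain of neighbouring translates of this event, of length at least $k/2$ for $k$ large. A fixed fraction of them lie in disjoint translates of $\La_{4L}$. For $\delta$ small, a union bound over chains gives~\eqref{eq:decay}. Conversely, gluing rectangles of size $L$ gives a path or a circuit of diameter $kL$ with probability at least $e^{-Ck}$. Hence $\xi\asymp L$.

For $p>p_c$, the same argument applies to the dual model, so $L(p)\asymp\xi(p^*)\asymp L(p^*)$. Summing over the place where the circuit meets the horizontal axis gives~\eqref{eq:dualdecay}, and hence $\pi_1(p,n)-\theta(p)\lesssim e^{-cn/L}$. Finally, for $n\ge L$,
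\[
\pi_1(p,n)-\theta(p)\ge\phi^0_{\La_{2n},p_c}[0\lra\partial\La_n]\,\phi_p[\La_{2n}\not\lra\infty]\gtrsim n^{-1/2}e^{-Cn/L}.\qedhere
\]
\end{proof}

\section{Transitivity of positive correlation}\label{sec:trans}

\subsection{Frames}

A \emph{frame} of size $\rho$ and centre $x$ is the annulus $F=\La_{16\rho}(x)\setminus\La_\rho(x)$. Its two \emph{sides} are $\La_\rho(x)$ and $\La_{16\rho}(x)^c$. We call them $S$ and $S'$, in either order. For $1\le t\le\rho$, consider the rectangle
\[
x+[-7\rho-t,7\rho+t]\times[3\rho+t,6\rho-t]
\]
and its images under rotations by multiples of $\pi/2$ around $x$. Each of these four rectangles has a horizontal and a vertical crossing event. Let $H_F$ be the average of the $8\rho$ indicators so obtained. It is an increasing function with values in $[0,1]$.

\begin{lemma}\label{lem:circ}
There is $c_1>0$ such that, for every modification $\mu$ of $\phi$ in $S'$ and every increasing function $f$ of $\om_S$,
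\[
\Cov_\mu(f,H_F)\ge c_1I_{S'}(f)\qquad\text{and}\qquad\Var_\mu(H_F)\ge c_1.
\]
\end{lemma}

\begin{proof}
Fix $t$. Let $A$ be the event that all four rectangles are crossed in the long direction, and $A^*$ the event that none is crossed in the short direction. The sum of the eight indicators, minus $\ind_A-\ind_{A^*}$, is increasing. By~\eqref{eq:dom} and RSW, the covariance of this sum with $f$ is at least
\[
\mu[A]\big(\mu[f\mid A]-\mu[f]\big)+\mu[A^*]\big(\mu[f]-\mu[f\mid A^*]\big)\gtrsim\mu[f\mid A]-\mu[f\mid A^*].
\]
On $A$, an open circuit in $F$ separates $S$ from $S'$. Condition on the one closest to $S'$, and on everything on the same side of it as $S'$. The remaining edges have a wired measure conditioned on an increasing event, so $\mu[f\mid A]\ge\phi[f\mid S'\text{ open}]$. Dually, $\mu[f\mid A^*]\le\phi[f\mid S'\text{ closed}]$. Averaging over $t$ gives the first bound.

The second holds because, by RSW and FKG, $H_F$ takes each of the values $0$ and $1$ with probability $\gtrsim1$.
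\end{proof}

\begin{definition}
An increasing function $f$ of $\om_{S\cup F}$ is \emph{$\kappa$-visible in $F$ from $S$, with amplitude $a$}, if for every modification $\mu$ of $\phi$ in $S'$,
\[
\text{the oscillation of }\mu[f\mid\om_{S'\cup F}]\text{ is at most }a,\qquad\text{and}\qquad\Cov_\mu(f,H_F)\ge\kappa a.
\]
\end{definition}

Lemma~\ref{lem:circ} provides the only two examples we need.
\begin{itemize}\setlength\itemsep{0pt}
\item[(V1)] The function $H_F$ is $c_1$-visible in $F$ from either side, with amplitude $1$.
\item[(V2)] An increasing function $f$ of $\om_S$ is $\kappa$-visible with amplitude $I_{S'\cup F}(f)$ as soon as $c_1I_{S'}(f)\ge\kappa I_{S'\cup F}(f)$.
\end{itemize}

\begin{proposition}[Transitivity]\label{prop:trans}
There is $C_0$ such that the following holds for every $\kappa\in(0,1)$. Let $F_1,F_2$ be disjoint frames with sizes $\rho_1,\rho_2\ge100/\kappa$ and centres $x_1,x_2$, and let $d=\max\{\rho_1,\rho_2,|x_1-x_2|\}$. Let $S_i$ be the side of $F_i$ that does not contain the other frame. If $f_i$ is $\kappa$-visible in $F_i$ from $S_i$ with amplitude $a_i$, for $i=1,2$, then
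\[
\Cov(f_1,f_2)\ge c(\kappa)\Big(\frac{\rho_1\rho_2}{d^2}\Big)^{C_0}a_1a_2.
\]
\end{proposition}

It is essential that $C_0$ does not depend on $\kappa$.

\subsection{Exposing a cross}

A \emph{cross of margin $m$} is a pair of rectangles $Q',Q$ such that, after a rotation, $Q'$ protrudes from $Q$ by $m$ on the left and on the right, and $Q$ protrudes from $Q'$ by $m$ at the top and at the bottom. The two components of $Q'\setminus Q$ are its \emph{primal ends}. Those of $Q\setminus Q'$ are its \emph{dual ends}.

In a coupling $\om\le\om'$ via exploration, first reveal the lowest horizontal crossing $\Gamma$ of $Q'$ in $\om'$, exploring from below. Then reveal the leftmost vertical dual crossing $\Gamma^*$ of $Q$ in $\om$, exploring from the left. If both exist, we say that the cross is \emph{exposed}. In that case, nothing has been revealed above $\Gamma$ in the primal ends, or to the right of $\Gamma^*$ in the dual ends.

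\begin{lemma}\label{lem:expose}
Let $F$ be a frame of size $\rho\ge100/\kappa$, let $\mu$ be a random-cluster measure, and let $J$ be increasing with values in $[0,1]$. Suppose that $\Cov_\mu(J,H_F)\ge\kappa$, and let $\mu'$ be proportional to $(1+J)\mu$. Then two of the rectangles defining $H_F$ form a cross of margin $\lfloor\kappa\rho/4\rfloor$ that is exposed with probability at least $\kappa/4$ in the coupling of $\mu$ and $\mu'$.
\end{lemma}

\begin{proof}
We have $\mu'[H_F]-\mu[H_F]\ge\kappa/2$. So one of the eight families $(\calC_t)_{t\le\rho}$ of crossing events satisfies $\sum_t(\mu'[\calC_t]-\mu[\calC_t])\ge\kappa\rho/2$. The family is monotone in $t$, and we index it so that it decreases. With $m=\lfloor\kappa\rho/4\rfloor$,
\[
\sum_{t\le\rho-m}\big(\mu'[\calC_{t+m}]-\mu[\calC_t]\big)\ge\tfrac12\kappa\rho-m\ge\tfrac14\kappa\rho.
\]
Hence one term is at least $\kappa/4$. For this $t$, the rectangles $Q'$ of $\calC_{t+m}$ and $Q$ of $\calC_t$ form a cross. It is exposed when $\om'\in\calC_{t+m}$ and $\om\notin\calC_t$, which has probability at least $\mu'[\calC_{t+m}]-\mu[\calC_t]$.
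\end{proof}

\subsection{Proof of Proposition~\ref{prop:trans}}

We may assume that $a_1,a_2>0$.

\paragraph{Step 1: $f_1$ wires two sets together.}
Subtract from $\phi[f_1\mid\om_{S'_1\cup F_1}]$ its minimum and divide by $a_1$. The result $J_1$ is increasing, takes values in $[0,1]$, and satisfies $\Cov(J_1,H_{F_1})\ge\kappa$. Since $f_2$ depends only on edges of $S_1'$, we have $\Cov(f_1,f_2)=a_1\Cov(J_1,f_2)$.

Apply Lemma~\ref{lem:expose} to $\phi$ and $\phi'\propto(1+J_1)\phi$, and let $Z\subset F_1$ be the revealed set. Then
\begin{equation}\label{eq:step1}
\Cov(J_1,f_2)\ge\phi'[f_2]-\phi[f_2]\ge\mathbb E\big[\phi[f_2\mid\om'_Z]-\phi[f_2\mid\om_Z]\big],
\end{equation}
and the integrand is nonnegative.

Suppose that the cross is exposed, with paths $\Gamma_1$ and $\Gamma_1^*$. Let $X$ and $Y$ be the sets of vertices of $\Gamma_1$ in the two primal ends. Let $\nu$ be the measure $\phi[\,\cdot\mid\om_Z]$ with $X$ wired and, separately, $Y$ wired. Let $\nu^+$ be the same measure with all of $X\cup Y$ wired. Since $\Gamma_1$ is open in $\om'$, on the unrevealed edges we have
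\[
\phi[\,\cdot\mid\om_Z]\le\nu\le\nu^+\le\phi[\,\cdot\mid\om'_Z].
\]
The density of $\nu^+$ with respect to $\nu$ is proportional to $1+(q-1)\ind_{X\lra Y}$. The integrand in~\eqref{eq:step1} is therefore at least
\begin{equation}\label{eq:wire}
\nu^+[f_2]-\nu[f_2]\ge(1-\tfrac1q)\Cov_\nu(f_2,\ind_{X\lra Y}).
\end{equation}

\paragraph{Step 2: $f_2$ exposes a second cross.}
The measure $\nu$ is a modification of $\phi$ in $S_2'$. Define $J_2$ from $\nu[f_2\mid\om_{S_2'\cup F_2}]$ as above, and let $\nu'\propto(1+J_2)\nu$. By~\eqref{eq:total},
\begin{equation}\label{eq:step2}
\Cov_\nu(f_2,\ind_{X\lra Y})\ge a_2\Cov_\nu(J_2,\ind_{X\lra Y})\ge a_2\big(\nu'[X\lra Y]-\nu[X\lra Y]\big).
\end{equation}
Couple $\sigma\sim\nu$ and $\sigma'\sim\nu'$ as in Lemma~\ref{lem:expose}. With probability at least $\kappa/4$, a cross in $F_2$ is exposed, with paths $\Gamma_2$ and $\Gamma_2^*$.

\paragraph{Step 3: linking the crosses.}
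The two crosses have diameters of order $\rho_1$ and $\rho_2$. Their distance lies between $\rho_1+\rho_2$ and $Cd$. Around each of them, primal and dual ends alternate. We may therefore draw four disjoint corridors between them, two joining primal ends to primal ends and two joining dual ends to dual ends. A corridor enters a primal end from the top and runs across it vertically. It enters a dual end from the right and runs across it horizontally. Apart from this, the corridors avoid the crosses.

Within distance $\rho_i$ of the $i$-th cross, give the corridors a width equal to a small multiple of $\kappa\rho_i$, and widen them as they leave. Elsewhere, give them a width proportional to the distance to the nearer cross. Each corridor is then a chain of at most $C(\kappa)+C\log(d^2/\rho_1\rho_2)$ rectangles of bounded aspect ratio, where $C$ is absolute. The corridors have disjoint neighbourhoods of comparable width.

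Continue the coupling by revealing these neighbourhoods one after another. In a primal corridor, ask for a path of $\sigma'$ joining $X$ or $Y$ to $\Gamma_2$. In a dual corridor, ask for a dual path of $\sigma$ joining $\Gamma_1^*$ to $\Gamma_2^*$. In each case, the part of the corridor between the two paths is unrevealed, and the paths carry favourable boundary conditions. By gluing to revealed paths, RSW and FKG, all four connections occur with conditional probability at least $c(\kappa)(\rho_1\rho_2/d^2)^{C_0}$. The exponent $C_0$ depends only on $C$ and on the RSW constant.

When they occur, $X\lra Y$ in $\sigma'$. On the other hand, $\sigma$ contains a closed dual path made of the two dual links and of pieces of $\Gamma_1^*$ and $\Gamma_2^*$. This path avoids the primal ends of the first cross, and it crosses the segment joining them an odd number of times. It therefore separates $X$ from $Y$, so $X\not\lra Y$ in $\sigma$. Thus
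\[
\nu'[X\lra Y]-\nu[X\lra Y]\ge\tfrac\kappa4\,c(\kappa)(\rho_1\rho_2/d^2)^{C_0}.
\]
Combining this with~\eqref{eq:step1}--\eqref{eq:step2} proves the proposition.\qed

\section{Properties of the mixing rate}\label{sec:mix}

\subsection{Lower bounds on correlations}

Fix $\kappa=16^{-C_0}c_1$ and $r_0=\lceil100/\kappa\rceil$. A \emph{scale} is a number of the form $16^jr_0$ with $j\ge0$. Let $F_r$ be the frame of size $r$ centred at $0$, and let $H_r=H_{F_r}$. For scales $r<R$, set
\[
D(r,R)=I_{\La_R^c}(H_r)=\phi^1_{\La_R}[H_r]-\phi^0_{\La_R}[H_r],\qquad D(r,r)=1.
\]
This quantity is nonincreasing in $R$ and does not depend on the torus. Let $E_x$ be the number of open edges in $\La_{16r_0}(x)$.

\begin{proposition}\label{prop:mix}
For scales $r\le\rho\le R$, the following hold.
\begin{itemize}\setlength\itemsep{0pt}
\item[(i)] $D(r,16R)\asymp D(r,R)$ and $D(r,\rho)D(\rho,R)\lesssim D(r,R)$.
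\item[(ii)] If $R\ge256r$ and $f\ge0$ is a monotone function of $\om_{\La_r}$, then $|I_{\La_R^c}(f)|\lesssim\phi[f]D(r,R)$.
\item[(iii)] $\Delta(R)\asymp D(r_0,R)$. Hence $\Delta(2\ell)\asymp\Delta(\ell)$ for all $\ell$, and $\Delta(r)D(r,R)\lesssim\Delta(R)$.
\item[(iv)] $\Cov(E_0,E_x)\gtrsim\Delta(|x|)^2$ for $|x|\ge40r_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Call a scale $s\ge r$ \emph{good} if $s=r$ or $D(r,16s)\ge16^{-C_0}D(r,s)$. By (V1) and (V2), $H_r$ is then $\kappa$-visible in $F_s$ from the inside, with amplitude $D(r,s)$. Let $\rho_1$ be the largest good scale not exceeding $\rho$. The scales in $(\rho_1,\rho]$ are not good, so
\begin{equation}\label{eq:good1}
D(r,\rho_1)\gtrsim(\rho/\rho_1)^{C_0}D(r,\rho).
\end{equation}

We argue symmetrically from the outside. Let $\rho<R$. Put $b(s)=I_{\La_{16s}}(H_R)$ for scales $s<R$, and $b(R)=1$. Let $\rho_2$ be the smallest scale $s\ge16\rho$ such that $s=R$ or $b(s/16)\ge16^{-C_0}b(s)$. Then $H_R$ is $\kappa$-visible in $F_{\rho_2}$ from the outside, with amplitude
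\[
b(\rho_2)\gtrsim(\rho_2/\rho)^{C_0}b(16\rho).
\]
Apply Proposition~\ref{prop:trans} to $F_{\rho_1}$ and $F_{\rho_2}$. The powers cancel, and we obtain
\begin{equation}\label{eq:key}
D(r,\rho)\,b(16\rho)\lesssim\Cov(H_r,H_R)\le D(r,R).
\end{equation}
The last inequality holds because $H_R\in[0,1]$ depends only on $\La_R^c$.

(i) Taking $16\rho=R$ in~\eqref{eq:key} shows that $D(r,R/16)\asymp\Cov(H_r,H_R)\asymp D(r,R)$. For $s<R$, the function $H_s$ depends only on $\La_{16s}$, so $b(s)\ge\Cov(H_s,H_R)\gtrsim D(s,R)$. Inserting this in~\eqref{eq:key} gives $D(r,16\rho)D(16\rho,R)\lesssim D(r,R)$.

(ii) Use Lemma~\ref{lem:circ} twice, first in $F_{R/16}$ and then in $F_r$:
\[
|I_{\La_R^c}(f)|\lesssim|\Cov(f,H_{R/16})|\le\phi[f]\,I_{\La_r}(H_{R/16})\lesssim\phi[f]\Cov(H_r,H_{R/16})\lesssim\phi[f]D(r,R).
\]

(iii) For bounded $R$, both sides are of order one. Otherwise, (ii) with $f=\om_{e_0}$ gives $\Delta(R)\lesssim D(r_0,R)$. Conversely, $E_0-H_{r_0}$ is increasing, so $D(r_0,16R)\le I_{\La_{16R}^c}(E_0)\lesssim\Delta(R)$. We conclude using (i).

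(iv) Take the scale $\rho$ with $40\rho\le|x|<640\rho$, and choose $\rho_1$ as above with $r=r_0$. Apply Proposition~\ref{prop:trans} to $F_{\rho_1}$ and its translate by $x$, with the functions $H_{r_0}$ and its translate. By~\eqref{eq:dom} and~\eqref{eq:good1},
\[
\Cov(E_0,E_x)\gtrsim(\rho_1/\rho)^{2C_0}D(r_0,\rho_1)^2\gtrsim D(r_0,\rho)^2\asymp\Delta(|x|)^2.\qedhere
\]
\end{proof}

\subsection{Upper bounds on correlations}

By RSW, we may fix $M$ so that an annulus $A=\La_{Mr}(x)\setminus\La_r(x)$ is crossed with probability at most $1/(2q^2)$ under any boundary conditions. Let $S$ and $S'$ be the two components of the complement of $A$, in either order. Call a function $U$ \emph{blind to} a set of edges $B$ if it depends on $\om_B$ only through the connections that $\om_B$ creates between the vertices shared by $B$ and $B^c$. Write $U^B$ for the maximum of $|U|$ over $\om_B$, which is a function of $\om_{B^c}$.

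\begin{lemma}\label{lem:loc}
Let $\mu$ be the measure $\phi$ conditioned on the states of some edges of $S'$. Let $f$ be an increasing function of $\om_S$, and let $U$ be blind to $S\cup A$. Then
\[
\big|\mu[(f-\phi[f])\,U]\big|\lesssim I_{S^c}(f)\,\mu[U^{S\cup A}].
\]
\end{lemma}

\begin{proof}
Write $I=I_{S^c}(f)$ and condition on $\om_{S'}$ and $\om_A$. Let $N$ be the number of clusters of $\om_A$ that cross $A$. Let $\calP$ be the partition of these clusters induced by $\om_{S\cup A}$. Under the conditioning, $U$ is a function of $\calP$.

Let $\mu_0$ and $\mu_1$ be the laws of $\om_S$ given $\om_A$, with $S'$ closed and open respectively. The numbers $\mu_0[f]$, $\mu_1[f]$ and $\phi[f]$ lie in an interval of length $I$. The density of $\mu_1$ with respect to $\mu_0$ is proportional to $G=q^{N-|\calP|}$, so
\[
\Cov_{\mu_0}(f,G)=\mu_0[G](\mu_1[f]-\mu_0[f])\le q^NI.
\]
Each time $\calP$ becomes coarser, $G$ increases by at least $q-1$. For any function $V$ of $\calP$, the two functions $\frac2{q-1}\|V\|_\infty G\pm V$ are therefore increasing in $\om_S$. By FKG,
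\begin{equation}\label{eq:V}
|\Cov_{\mu_0}(f,V)|\le\tfrac2{q-1}\|V\|_\infty\,q^NI.
\end{equation}
The actual conditional law of $\om_S$ has a density with respect to $\mu_0$ proportional to some $T(\calP)\in[1,q^N]$. Apply~\eqref{eq:V} to $V=UT$, and use $|\mu_0[f]-\phi[f]|\le I$. This gives
\[
\big|\mu[(f-\phi[f])U\mid\om_A,\om_{S'}]\big|\lesssim q^{2N}I\,U^{S\cup A}.
\]

It remains to show that $\mu[q^{2N}\mid\om_{S'}]\lesssim1$. Explore the clusters of $\om_A$ one at a time. Once $k$ crossing clusters have been found, the rest of $A$ has free boundary conditions along them. It is thus dominated by the wired measure on $A$, and contains a further crossing with probability at most $1/(2q^2)$. Hence $\mu[N\ge k\mid\om_{S'}]\le(2q^2)^{-k}$.
\end{proof}

Write $\bom_e=\om_e-\phi[\om_e]$.

\begin{corollary}\label{cor:edge}
Let $B=\La_R(e)$, and let $\mu$ be $\phi$ conditioned on the states of some edges outside $B$.
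\begin{itemize}\setlength\itemsep{0pt}
\item[(a)] If $U$ is blind to $B$, then $|\mu[\bom_eU]|\lesssim\Delta(R)\,\mu[U^B]$.
\item[(b)] If $V$ depends only on $B^c$, then $|\mu[\bom_eV]|\lesssim\Delta(R)\,\|\mu[V\mid\om_B]\|_\infty$.
\item[(c)] If $k\le3$, the boxes $\La_R(e_1),\dots,\La_R(e_k)$ are disjoint, and the conditioning lies outside all of them, then $|\mu[\bom_{e_1}\cdots\bom_{e_k}]|\lesssim\Delta(R)^k$.
\end{itemize}
\end{corollary}

\begin{proof}
For $R\le M$, (a) is trivial. Otherwise it is Lemma~\ref{lem:loc} with $S=\La_{R/M}(e)$, since $\Delta(R/M)\asymp\Delta(R)$. By the Markov property, $\mu[V\mid\om_B]$ is blind to $B$, which gives (b). Part (c) follows from (b) by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $e,e'$ be edges at distance $R$. Let $e''$ be any edge, and let $\ell$ be the minimum of $R$ and the distance from $e''$ to $\{e,e'\}$. Then
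\[
|\phi[\bom_e\bom_{e'}\bom_{e''}]|\lesssim\Delta(\ell)\Delta(R)^2.
\]
\end{lemma}

\begin{proof}
Fix a large constant $C$. If $\ell+1\ge R/C$, use Corollary~\ref{cor:edge}(c). Otherwise, we may assume that $e$ is at the origin and that $e''$ is at distance $\ell$ from it.

Let $S'=\La_{2\ell+2}$ and $U=\phi[\bom_e\bom_{e''}\mid\om_{S'^c}]$. Then $U$ is blind to $S'^c$, and $|U|\lesssim\Delta(\ell)^2$ by Corollary~\ref{cor:edge}(c). Let $r$ be the first scale above $M(2\ell+2)$. Lemma~\ref{lem:loc}, with $f=\om_{e'}$ and with $S$ on the outside, gives
\[
|\phi[\bom_e\bom_{e'}\bom_{e''}]|=|\phi[\bom_{e'}U]|\lesssim\Delta(\ell)^2I_{\La_r}(\om_{e'}).
\]
Let $R'$ be the last scale below $R/3$. By Lemma~\ref{lem:circ}, Corollary~\ref{cor:edge}(b) in the box $\La_{R'}(e')$, and Proposition~\ref{prop:mix}(iii),
\[
I_{\La_r}(\om_{e'})\lesssim\Cov(H_r,\om_{e'})\lesssim\Delta(R)D(r,R')\lesssim\Delta(R)^2/\Delta(\ell).\qedhere
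\]
\end{proof}

\section{Lower bound on $D(r,R)$}\label{sec:growth}

\begin{lemma}[OSSS inequality for blocks]\label{lem:osss}
Partition the edges into blocks. Suppose that an algorithm reveals blocks one at a time until it has determined an increasing event $A$. Let $\delta_B$ be the probability that it reveals the block $B$. Then
\[
2\Var(\ind_A)\le\sum_B\delta_B\,I_B(\ind_A).
\]
\end{lemma}

\begin{proof}
Given an order of the edges and a variable in $[0,1]$ for each edge, one may sample a measure edge by edge from its conditional laws. Let $\mathbf U$ and $\mathbf V$ be independent families of i.i.d.\ uniform variables indexed by the edges. Run the algorithm while sampling $\om\sim\phi$ from $\mathbf U$. Let $B_1,\dots,B_\tau$ be the revealed blocks, and list the other blocks afterwards. This defines an order of the edges, which is a function of $\mathbf U$ and is used in all that follows.

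Let $\mathbf U^t$ equal $\mathbf U$ on $B_{t+1},\dots,B_\tau$ and $\mathbf V$ elsewhere. Let $\om^t$ be the sample of $\phi$ obtained from $\mathbf U^t$. Then $\ind_A(\om^0)=\ind_A(\om)$, while $\om^\tau$ has law $\phi$ and is independent of $\om$. Hence
\[
2\Var(\ind_A)\le\sum_t\mathbb P\big[t\le\tau,\ \ind_A(\om^{t-1})\ne\ind_A(\om^t)\big].
\]
Let $\om^{t,+}$ and $\om^{t,-}$ be the samples of $\phi[\,\cdot\mid B_t\text{ open}]$ and $\phi[\,\cdot\mid B_t\text{ closed}]$ obtained from $\mathbf U^t$. The families $\mathbf U^{t-1}$ and $\mathbf U^t$ differ only on $B_t$. By monotonicity, both $\om^{t-1}$ and $\om^t$ lie between $\om^{t,-}$ and $\om^{t,+}$.

Condition on the values of $\mathbf U$ on $B_1,\dots,B_{t-1}$. They determine $B_t$ and the event $\{t\le\tau\}$, and they are not used in $\mathbf U^t$. At each step of the sampling, the next edge is determined by the past, and its variable in $\mathbf U^t$ is a fresh uniform. So the conditional laws of $\om^{t,\pm}$ are the two conditioned measures. The $t$-th term is therefore at most $\mathbb E[\ind_{t\le\tau}I_{B_t}(\ind_A)]$. Summing over $t$ concludes the proof.
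\end{proof}

Let $\calW$ be the event that $\mathbb T_n$ contains an open cycle with nonzero horizontal winding. Its indicator is blind to every box, because two paths in a box with the same endpoints are homotopic. A vertically winding dual cycle prevents $\calW$. So RSW and FKG show that $\phi[\calW]$ is bounded away from $0$ and $1$ for $n\le KL(p)$.

\begin{proposition}\label{prop:growth}
There is $c>0$ such that $D(r,R)\gtrsim(r/R)^{2-c}$ for all scales $r\le R$. Consequently, $W(R):=R^2\Delta(R)$ satisfies, for all $\ell\le R$,
\begin{equation}\label{eq:growth}
W(\ell)\lesssim(\ell/R)^cW(R)\qquad\text{and}\qquad\sum_{\ell\le R}\ell\Delta(\ell)\lesssim W(R).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:mix}(i), we may assume that $R/r$ is large. Work on the torus of side $n=R$, divided into square blocks of side $r$. Choose uniformly one of the $n/r$ vertical lines separating the blocks. Reveal the blocks that touch this line, and then every block that touches a vertex known to be connected to it. This determines $\calW$. A block at distance $jr$ from the line is revealed with probability $\lesssim j^{-c}$. After averaging over the line, $\delta_B\lesssim(r/R)^c$.

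Fix a block $B$ and translate it into $\La_r$. Take a scale $R'\asymp R$ such that $\La_{MR'}$ fits in the torus. Apply Lemma~\ref{lem:loc} with $S=\La_{R'}$, $f=\ind_{B\text{ open}}$ and $U=\ind_\calW$, and then Proposition~\ref{prop:mix}(ii):
\[
\phi[\calW\mid B\text{ open}]-\phi[\calW]=\frac{\Cov(f,\ind_\calW)}{\phi[f]}\lesssim\frac{I_{\La_{R'}^c}(f)}{\phi[f]}\lesssim D(r,R).
\]
The same argument with $f=-\ind_{B\text{ closed}}$ shows that $I_B(\ind_\calW)\lesssim D(r,R)$. Lemma~\ref{lem:osss} now gives
\[
1\lesssim(R/r)^2(r/R)^cD(r,R).
\]
Finally,~\eqref{eq:growth} follows from Proposition~\ref{prop:mix}(iii).
\end{proof}

\section{Proof of the stability theorem}\label{sec:stab}

Fix $p\ne p_c$ and let $n\le KL(p)$ be large; the claims~\eqref{eq:stab} are trivial for bounded lengths. For $u$ between $p$ and $p_c$, let $\phi^n_u$ be the measure on $\mathbb T_n$ with parameter $u$, and let $W_u(n)=n^2\Delta_u(n)$. Since $L(u)\ge L(p)$, all the estimates above hold uniformly in $u$. For any function $f$,
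\begin{equation}\label{eq:russo}
\tfrac{\mathrm d}{\mathrm du}\phi^n_u[f]=\tfrac1{u(1-u)}\sum_e\Cov(f,\om_e).
\end{equation}
Take a frame $F$ of size comparable to $n$. By Lemma~\ref{lem:circ}, each edge $e$ of its inner side satisfies $\Cov(H_F,\om_e)\gtrsim\Delta_u(n)$. The derivative of $\phi^n_u[H_F]\in[0,1]$ is thus $\gtrsim W_u(n)$, and so
\begin{equation}\label{eq:int}
\Big|\int_{p_c}^pW_u(n)\,\mathrm du\Big|\lesssim1.
\end{equation}
To prove that a quantity is stable, it is therefore enough to bound its logarithmic derivative by a multiple of $W_u(n)$. Below, $x$ is a vertex with $|x|\asymp n$.

\subsection{The mixing rate}

Let $g(u)=\Cov(E_0,E_x)$ under $\phi^n_u$. By Proposition~\ref{prop:mix}(iv) and Corollary~\ref{cor:edge}(c), $g(u)\asymp\Delta_u(n)^2$. By~\eqref{eq:russo}, the derivative of $\Cov(\om_e,\om_{e'})$ is a bounded multiple of $\sum_{e''}\phi^n_u[\bom_e\bom_{e'}\bom_{e''}]$. Lemma~\ref{lem:three} and~\eqref{eq:growth} give
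\[
|g'(u)|\lesssim\Delta_u(n)^2\sum_{\ell\le n}\ell\Delta_u(\ell)\lesssim g(u)W_u(n).
\]
Hence $\Delta_u(n)\asymp\Delta_{p_c}(n)$ for all $u$ between $p$ and $p_c$. Inserting this in~\eqref{eq:int}, we obtain
\begin{equation}\label{eq:kesten1}
|p-p_c|\,W_{p_c}(n)\lesssim1.
\end{equation}

\subsection{The one-arm event}

Let $g(u)=\phi^n_u[0\lra x]$, so that $g(u)\asymp\pi_1(u,n)^2$ by~\eqref{eq:arm}. For an edge $e$, let $\ell$ be a small multiple of its distance to $\{0,x\}$, and let $B=\La_\ell(e)$. The function $U=\ind_{0\lra x}$ is blind to $B$, and $U^B$ is the indicator that $0\lra x$ once $B$ is opened. This increasing event, together with an open circuit in $\La_{2\ell}(e)\setminus B$, implies $0\lra x$. By FKG and RSW, $\phi^n_u[U^B]\lesssim g(u)$.

Corollary~\ref{cor:edge}(a) then gives $\Cov(U,\om_e)\lesssim\Delta_u(\ell)g(u)$. This bound is trivial when $\ell$ is bounded. Summing over $e$ and using~\eqref{eq:growth} yields $g'(u)\lesssim g(u)W_u(n)$. Hence $\pi_1(p,n)\asymp\pi_1(n)$, and~\eqref{eq:stab} is proved, for all lengths up to $KL(p)$.

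\subsection{Crossings of quads}

This subsection is not needed for Theorem~\ref{thm:main}. Constants here may depend on $\eta$, but exponents do not. Write $\calC=\calC(\calD)$ and $L=L(p)$. We may assume that $L/R$ is large, and we take $n=\sqrt{RL}$. We claim that
\begin{equation}\label{eq:quad}
\sum_e\Cov(\ind_\calC,\om_e)\lesssim W_u(n).
\end{equation}
Granting this,~\eqref{eq:stab},~\eqref{eq:kesten1} and~\eqref{eq:growth} give
\[
|\phi^n_p[\calC]-\phi^n_{p_c}[\calC]|\lesssim W_{p_c}(n)/W_{p_c}(L)\lesssim(n/L)^c.
\]
Couple the free and wired measures on a box of size comparable to $n$ by exploring the boundary cluster of the larger configuration. They agree on $\La_R$ unless this cluster reaches it. So $|\phi^n_u[\calC]-\phi_u[\calC]|\lesssim(R/n)^c$, and~\eqref{eq:stabcross} follows.

We now prove~\eqref{eq:quad}. Let $\Piv(B)$ be the event that $\calC$ occurs when $B$ is opened but not when $B$ is closed. Fix $e$, and let $\calC_s$ be the event that $\calC$ occurs after closing $\La_s(e)$. Below, $s$ ranges over powers of $2$ up to some $s_1\asymp n$.

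If $\La_{s_1}(e)$ avoids $\partial\calD$, then $\ind_\calC$ is blind to it, and $\Cov(\ind_\calC,\om_e)\lesssim\Delta_u(n)$. Otherwise, let $s_0$ be the largest $s$ such that $\La_s(e)$ avoids $\partial\calD$, or $s_0=1$ if there is none. Write
\[
\ind_\calC=(\ind_\calC-\ind_{\calC_{s_0}})+\sum_{s_0\le s<s_1}(\ind_{\calC_s}-\ind_{\calC_{2s}})+\ind_{\calC_{s_1}}.
\]
Apply Corollary~\ref{cor:edge}(a) to each term, in the box of size $s_0$, $s$ and $s_1$ respectively. (When $s_0=1$, bound the first term trivially.) In all cases,
\[
\Cov(\ind_\calC,\om_e)\lesssim\Delta_u(n)+\sum_{s:\,\La_{2s}(e)\cap\partial\calD\ne\emptyset}\Delta_u(s)\,\phi^n_u[\Piv(\La_{2s}(e))].
\]
For each $s$, take boxes $B_i=\La_{5s}(x_i)$, with the $x_i$ placed on $\partial\calD$ at intervals of length $s$. Each box $\La_{2s}(e)$ above lies in some $B_i$, and each $B_i$ contains $O(s^2)$ edges. By~\eqref{eq:growth}, it suffices to show that
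\begin{equation}\label{eq:count}
\sum_i\phi^n_u[\Piv(B_i)]\lesssim1.
\end{equation}

Only boundedly many $x_i$ lie within distance $100s$ of a corner or a marked point of $\calD$. For the others, $\calD\cap\La_{15s}(x_i)$ is a half-box. By symmetry and duality, we may assume that they lie on $(ab)$. Explore the interface $\gamma$ that starts at $d$, with the cluster of $(cd)$ on one side and the dual cluster of $(da)$ on the other. Stop it when it reaches $(ab)$ or $(bc)$, at which time $\calC$ is decided. On $\Piv(B_i)$, the interface must therefore touch $B_i$ before it stops.

Condition on $\gamma$ up to its first visit to $B_i$. It separates the two feet of the half-annulus $\calD\cap\La_{15s}(x_i)\setminus B_i$. The component at one foot is bordered only by the primal side of $\gamma$, and the component at the other only by its dual side. Moreover, nothing outside $\calD$ has been revealed. By gluing to revealed paths and RSW, with probability $\gtrsim1$ the first component contains an open path from $\gamma$ to $(ab)$ and the second contains a dual one. These two paths force $\gamma$ to end in $\La_{15s}(x_i)$. Hence
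\[
\phi^n_u[\Piv(B_i)]\lesssim\phi^n_u[\gamma\text{ ends in }\La_{15s}(x_i)].
\]
The events on the right have bounded overlap, which proves~\eqref{eq:count}. Together with Lemma~\ref{lem:decay}, this completes the proof of Theorem~\ref{thm:stab}.\qed

\section{Derivation of the scaling relations}\label{sec:rel}

\subsection{Scaling relations at criticality}\label{sec:crit}

Relation~\eqref{R1} is contained in~\eqref{eq:arm}. With~\eqref{eq:half}, it gives
\begin{equation}\label{eq:sum}
\sum_{x\in\La_R}\phi_{p_c}[0\lra x]\asymp R^2\pi_1(R)^2.
\end{equation}
Also by~\eqref{eq:half}, multiplying $n$ by a constant changes $\varphi(n)$ by a bounded factor, and $R^2\pi_1(R)\asymp n$ when $R\asymp\varphi(n)$.

For $R=\varphi(n)$, Markov's inequality and~\eqref{eq:sum} give
\[
\phi_{p_c}[|\mathsf C|\ge n]\le\pi_1(R)+\tfrac1n\phi_{p_c}[|\mathsf C\cap\La_R|]\lesssim\pi_1(R).
\]
Conversely, let $V$ count the vertices of $\La_R$ connected to $\partial\La_{2R}$. Its mean is of order $R^2\pi_1(R)$. Its second moment is $\lesssim\sum_{x,y\in\La_R}\pi_1(|x-y|)^2\lesssim R^4\pi_1(R)^2$. So for $R$ a large multiple of $\varphi(n)$, we have $V\ge n$ with probability $\gtrsim1$. If in addition $0\lra\partial\La_{2R}$ and an open circuit in $\La_{2R}$ surrounds $\La_R$, then $|\mathsf C|\ge n$. The FKG inequality completes the proof of~\eqref{R2}.

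\subsection{Scaling relations in the near-critical regime}\label{sec:near}

By Lemma~\ref{lem:decay},~\eqref{eq:arm} and Proposition~\ref{prop:mix}(iii), we may replace $\xi(p)$ by $L=L(p)$.

\paragraph{Proof of~\eqref{R4}.}
By stability, $\theta(p)\le\pi_1(p,L)\lesssim\pi_1(L)$. By~\eqref{eq:dualdecay}, $\phi_p[\La_{kL}\lra\infty]\ge\frac12$ for some constant $k$. Gluing with a circuit gives $\theta(p)\gtrsim\pi_1(p,2kL)\gtrsim\pi_1(L)$.

\paragraph{Proof of~\eqref{R5}.}
Suppose that $0$ and $x$ lie in the same finite cluster. Then each has an arm to distance $\frac13\min\{|x|,L\}$. For $p<p_c$, there is also a path between the two boxes carrying these arms. For $p>p_c$, there is a dual circuit of diameter at least $|x|$ around $0$, which is a decreasing event. By~\eqref{eq:decay} in the first case, and by FKG and~\eqref{eq:dualdecay} in the second,~\eqref{eq:arm} and stability give
\[
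\phi_p[0\lra x,\ |\mathsf C|<\infty]\lesssim\pi_1(\min\{|x|,L\})^2e^{-c|x|/L}.
\]
Summing over $x$ with~\eqref{eq:half} yields the upper bound. For $x\in\La_L$, gluing shows that $0\lra x$ inside $\La_{2L}$ with probability $\gtrsim\pi_1(L)^2$. Given this, a dual circuit surrounds $\La_{2L}$ with probability $\gtrsim1$. This yields the lower bound.

\paragraph{Proof of~\eqref{R6}.}
One inequality is~\eqref{eq:kesten1}. For the other, we may assume by duality that $p<p_c$. Let $n=KL$. By (B), $\phi^n_{p_c}[\calW]\ge c_2$, where $c_2>0$ does not depend on $K$. By~\eqref{eq:decay}, $\phi^n_p[\calW]\le c_2/2$ if $K$ is a large enough constant. Since $\ind_\calW$ is blind to every box, Corollary~\ref{cor:edge}(a) gives $\Cov(\ind_\calW,\om_e)\lesssim\Delta_u(n)$ for every edge $e$. By~\eqref{eq:russo} and stability,
\[
\tfrac12c_2\lesssim\int_p^{p_c}W_u(n)\,\mathrm du\lesssim|p-p_c|\,L^2\Delta_{p_c}(L).
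\]

\paragraph{Proof of~\eqref{R7}.}
First let $p<p_c$. For edges $e,e'$ at distance $\ell$, we claim that
\begin{equation}\label{eq:cov}
\Cov(\om_e,\om_{e'})\lesssim\Delta_p(\min\{\ell,L\})^2e^{-c\ell/L}.
\end{equation}
For $\ell\le10L$, this is Corollary~\ref{cor:edge}(c). Otherwise, Corollary~\ref{cor:edge}(b) bounds the covariance by a multiple of $\Delta_p(L)I_{\La_L(e)}(\om_{e'})$. Couple the measures with $\La_L(e)$ closed and open by exploring the cluster of this box in the larger configuration, without entering $\La_L(e')$. If the cluster does not reach $\La_L(e')$, the two conditional laws agree. If it does, the conditional means of $\om_{e'}$ differ by at most $\Delta_p(L)$. So~\eqref{eq:decay} gives~\eqref{eq:cov}.

The bound~\eqref{eq:cov} holds uniformly on large tori, which justifies letting $n\to\infty$ in~\eqref{eq:russo} with $f=\om_{e_0}$. Summing~\eqref{eq:cov} gives an upper bound on the series below. Summing Proposition~\ref{prop:mix}(iv) over $|x|\le L$ gives the matching lower bound, since all covariances are nonnegative and $\Var(\om_{e_0})\gtrsim1$. With stability, we find
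\[
\sum_e\Cov_{\phi_p}(\om_{e_0},\om_e)\asymp\sum_{\ell\le L}\ell\Delta_{p_c}(\ell)^2.
\]
The left side is invariant under $p\mapsto p^*$, and $\phi_p[\om_{e_0}]+\phi_{p^*}[\om_{e_0}]=1$. So the estimate and the differentiation formula extend to $p>p_c$. Finally, $\mathsf f'(p)=2\phi_p[\om_{e_0}]/(p(1-p))$, whence
\[
\mathsf f''(p)=\frac2{p^2(1-p)^2}\Big(\sum_e\Cov_{\phi_p}(\om_{e_0},\om_e)+(2p-1)\phi_p[\om_{e_0}]\Big).
\]
For $p\ge\frac12$, the last term lies in $[0,1]$, and~\eqref{R7} follows.

\subsection{Scaling relation with magnetic field}\label{sec:field}

We prove~\eqref{R3}. We may assume that $h$ is small. The lattice edges under $\phi_{p_c,h}$ dominate $\phi_{p_c}$, and each ghost edge is open with conditional probability $\gtrsim h$. Hence
\[
\phi_{p_c,h}[0\lra\ghost]\gtrsim\phi_{p_c}[|\mathsf C|\ge1/h]\asymp\pi_1(\varphi(1/h)).
\]

For the upper bound, sample $\phi^1_{\La_R,p_c}$. Give the mark $1$ to the boundary cluster. Independently, give each other cluster the mark $1$ with probability $1/q$, and the mark $0$ otherwise. Let $\sigma_x$ be the mark of $x$, and set
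\[
\Sigma=\sum_{x\in\La_R}(\sigma_x-\tfrac1q),\qquad\Psi(h)=\log\mathbb E[e^{h\Sigma}].
\]
The function $\Psi$ is convex, and it is nonnegative for $h\ge0$ because $\mathbb E[\Sigma]\ge0$.

Let $\phi^1_{\La_R,h}$ be the critical measure with field $h$ in which $\partial\La_R$ is wired to $\ghost$. Summing over ghost edges gives a weight $e^{h|C|}+q-1$ to each interior cluster $C$, and a weight $e^{h|C|}$ to the boundary cluster. Its lattice marginal is therefore the law of $\om$ tilted by $e^{h\Sigma}$. Given $\om$, an interior cluster is joined to $\ghost$ with probability $(e^{h|C|}-1)/(e^{h|C|}+q-1)$. It follows that
\[
\Psi'(h)=(1-\tfrac1q)\sum_{x\in\La_R}\phi^1_{\La_R,h}[x\lra\ghost]\gtrsim R^2\phi_{p_c,h}[0\lra\ghost].
\]
By convexity,
\begin{equation}\label{eq:convex}
\phi_{p_c,h}[0\lra\ghost]\lesssim\frac{\Psi(2h)}{hR^2}.
\end{equation}

We bound $\Psi$ through the moments of $\Sigma$. Given $x_1,\dots,x_k\in\La_R$, let $d_i$ be the distance from $x_i$ to $\partial\La_R\cup\{x_j:j\ne i\}$. Given $\om$, the product $\prod_i(\sigma_{x_i}-\frac1q)$ has mean zero unless each $x_i$ is connected to this set. The boxes $\La_{d_i/3}(x_i)$ are disjoint, so~\eqref{eq:arm} and~\eqref{eq:half} give
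\[
|\mathbb E[\Sigma^k]|\le(C\pi_1(R))^k\sum_{x_1,\dots,x_k}\prod_{i=1}^k\Big(\frac R{1+d_i}\Big)^{1/2}.
\]
Draw an arrow from each $i$ to the index, or the boundary, that realises $d_i$. Break ties by a fixed order, so that all cycles have length two. There are at most $k^k$ such diagrams. For each one, sum over the positions by removing leaves one at a time. A leaf contributes $O(R^2)$, and a remaining cycle contributes $\sum_{x,y}R/(1+|x-y|)=O(R^4)$. Therefore
\[
|\mathbb E[\Sigma^k]|\le k^k\big(CR^2\pi_1(R)\big)^k.
\]
Since $k^k\le e^kk!$, there is $c>0$ such that $\Psi(2h)\le\log2$ whenever $hR^2\pi_1(R)\le c$. Take the largest such $R$. Then $hR^2\pi_1(R)\asymp1$ and $R\asymp\varphi(1/h)$, so~\eqref{eq:convex} gives $\phi_{p_c,h}[0\lra\ghost]\lesssim\pi_1(\varphi(1/h))$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}\small

\bibitem{BD} V.~Beffara and H.~Duminil-Copin. The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. \emph{Probab. Theory Related Fields} 153 (2012).

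\bibitem{BR} B.~Bollob\'as and O.~Riordan. The critical probability for random Voronoi percolation in the plane is $1/2$. \emph{Probab. Theory Related Fields} 136 (2006).

\bibitem{CGN} F.~Camia, C.~Garban and C.~M.~Newman. The Ising magnetization exponent on $\mathbb Z^2$ is $1/15$. \emph{Probab. Theory Related Fields} 160 (2014).

\bibitem{CDH} H.-B.~Chen, H.~Duminil-Copin, T.~He, F.~Jacopin, D.~Krachun, I.~Manolescu and J.~Xia. Critical exponents for planar random-cluster model with cluster-weight $q=4$. arXiv:2605.30030.

\bibitem{DM} H.~Duminil-Copin and I.~Manolescu. Planar random-cluster model: scaling relations. \emph{Forum Math. Pi} 10 (2022). arXiv:2011.15090.

\bibitem{DMT1} H.~Duminil-Copin, I.~Manolescu and V.~Tassion. Planar random-cluster model: fractal properties of the critical phase. \emph{Probab. Theory Related Fields} 181 (2021).

\bibitem{DMT2} H.~Duminil-Copin, I.~Manolescu and V.~Tassion. Near critical scaling relations for planar Bernoulli percolation without differential inequalities. arXiv:2111.14414.

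\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.} 189 (2019).

\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349 (2017).

\bibitem{GMM} L.~Gassmann, I.~Manolescu and M.~Mohanarangan. Generic arm separation for planar percolation models. arXiv:2611.26458.

\bibitem{Gri} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{Kes} H.~Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109 (1987).

\bibitem{KST} L.~K\"ohler-Schindler and V.~Tassion. Crossing probabilities for planar percolation. \emph{Duke Math. J.} 172 (2023).

\bibitem{Ngu} B.~G.~Nguyen. Typical cluster size for two-dimensional percolation processes. \emph{J. Stat. Phys.} 50 (1988).

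\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio. Every decision tree has an influential variable. \emph{Proc. 46th FOCS} (2005).

\bibitem{Pei} Y.~R.~Pei. Mixing-rate and thermal exponents for planar random-cluster models. arXiv:2612.12312.

\end{thebibliography}

\end{document}
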